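# Forward limit of the target-normal single-spin asymmetry in elastic electron-nucleon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the small-angle behavior of the target-normal single-spin asymmetry in elastic electron-nucleon scattering without modeling the doubly virtual Compton tensor. For the neutron, the asymmetry at angle $\theta$ equals $MQ\,\sigma(\theta)/(2\pi\alpha|\mu_n|)$ up to terms of order $Q^3\ln Q$, where $\sigma(\theta)$ is the inclusive cross section for deflecting the electron by more than $\theta$. This fixes both the leading logarithm and the accompanying constant, and it makes the forward asymmetry positive at every beam energy. For the proton we obtain the leading $Q^3\ln Q$ term in closed form. It contains an interference of helicity-1/2 and helicity-3/2 photoabsorption amplitudes, which inclusive structure functions do not determine. Both results correct the existing near-forward model at its leading power of $Q$.

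## I. Introduction

Two-photon exchange (TPE) limits the accuracy with which nucleon form factors can be extracted from elastic electron scattering. Its absorptive part can be isolated by polarizing the target normal to the scattering plane. The resulting single-spin asymmetry (SSA), $A_y^N$, vanishes in the Born approximation and begins at order $\alpha$, as shown by De Rújula, Kaplan and de Rafael [1].

The asymmetry has been computed with nucleon [2], $\pi N$ [3] and resonance [4,5] intermediate states, in the $1/N_c$ expansion [6], and with generalized parton distributions [7]. Each of these calculations is restricted either to selected hadronic states or to large $Q^2$. On the experimental side, quasielastic scattering from polarized $^3$He gave neutron asymmetries of $-(1\text{–}3)\%$ at $Q^2=0.13$, $0.46$ and $0.97$ GeV$^2$ [8].

Inclusive structure functions offer a way to sum over all intermediate states. They yield positivity bounds on the asymmetry [1,9]. Koshchii and Afanasev [10] used them to build a near-forward model of the Compton tensor from two spin-independent structures. They judged its accuracy by the spread $\eta$ among three parametrizations. Their neutron asymmetry starts out with the sign opposite to the data, from which they inferred a zero at smaller $Q^2$.

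More is known about other TPE observables at small angles. Photoabsorption fixes the leading inelastic logarithms in the unpolarized cross section [11] and in the beam-normal SSA [12]. Tomalak and Vanderhaeghen extended the unpolarized result beyond the logarithm in a near-forward approximation [13]. We are not aware of a model-independent expansion of $A_y^N$.

Here we derive one. The main results are Eq. (23) for the neutron and Eq. (28) for the proton. They establish the sign found in Ref. [10] for the neutron, but they change the constant term of that model for the neutron and its leading coefficient for the proton. We also show that no model built only on inclusive data can fix the proton coefficient.

The mechanism for the neutron is the one Schwinger identified in neutron-nucleus scattering [14]. The proton case resembles Coulomb-nuclear interference, where an unknown hadronic spin-flip amplitude also enters at leading order [15]. Our treatment of the loop borrows the complex on-shell momenta of Ref. [16] and the stereographic form of the two-particle cut of Ref. [17].

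Section II sets the notation, and Sec. III expresses the SSA through two absorptive amplitudes. Section IV gives the one- and two-photon contributions and states our assumption. The expansion is derived in Sec. V. Sections VI and VII contain the results and conclusions.

## II. Kinematics of elastic scattering

We consider $e^-(k_1)+N(p_1)\to e^-(k_2)+N(p_2)$ for a massless electron of helicity $h/2$ and laboratory energy $E$. The intermediate state consists of an electron of momentum $K$ and hadrons of momentum $P$, with $P^2=W^2$. The photons carry $q_i=k_i-K$, and $Q_i^2=-q_i^2$.

With $\theta$ the center-of-mass (c.m.) scattering angle, we define

$$
\begin{gathered}
S=s-M^2=2ME,\qquad v=\sin^2\frac\theta2=\frac{sQ^2}{S^2},\qquad c=\cos\frac\theta2,\qquad \tau=\frac{Q^2}{4M^2},\\
\nu=\frac{W^2-M^2}{2M},\qquad \xi=\frac{s-W^2}{S}=1-\frac\nu E .
\end{gathered}\tag{1}
$$

Integrals over $\nu$ run from the pion threshold to $E$. The nucleon form factors are normalized by $F_1(0)=Z$ and $F_2(0)=\kappa$, and $\mu=Z+\kappa$.

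In the c.m. frame we take the $z$ axis along $\vec k_1+\vec k_2$ and the $y$ axis along $\vec k_1\times\vec k_2$. A boost along $z$ leads to the Breit frame, where

$$
p_{1,2}=(E_p,\pm Q/2,0,0),\qquad k_{1,2}=(E_B,\mp Q/2,0,k_B),\tag{2}
$$

with $E_p=M\sqrt{1+\tau}$, $E_B=(S-Q^2/2)/2E_p$ and $k_B=cS/2E_p$. Amplitudes are written as matrices between the canonical nucleon spin states of this frame. The Pauli matrices are denoted $\hat\sigma_i$.

## III. The asymmetry in terms of spin amplitudes

Parity, time reversal and electron helicity conservation leave three amplitudes [18]. In the Breit frame they can be arranged as

$$
T=a-ib\,\hat\sigma_y+h\,d\,\hat\sigma_z .\tag{3}
$$

The coefficient of $\hat\sigma_y$ in $T^\dagger T$ is $2\,\mathrm{Im}(a^*b)$.

Let $a_0,b_0,d_0$ be the components of the one-photon amplitude $T_{1\gamma}$, and let $a_1,b_1,d_1$ be those of $\frac12\mathrm{Abs}\,T_{2\gamma}$. All six are real. To leading order in $\alpha$, the asymmetry for target spin along $\pm y$ is

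$$
A_y^N=\frac{2\,(a_0b_1-b_0a_1)}{a_0^2+b_0^2+d_0^2}.\tag{4}
$$

A real multiple of $T_{1\gamma}$ in $\mathrm{Abs}\,T_{2\gamma}$, such as the Coulomb phase, drops out of Eq. (4). Since $a_1$ and $b_1$ do not depend on $h$, we may compute them with $h=+1$.

## IV. One- and two-photon amplitudes

The electron current in the Breit frame is

$$
j_h^\mu=\bar u(k_2)\gamma^\mu u(k_1)=(2k_B,\,0,\,ihQ,\,2E_B).\tag{5}
$$

The nucleon current is $\big(2MG_E,\ iG_M\,\hat{\vec\sigma}\times(\vec p_2-\vec p_1)\big)$. Contracting the two gives

$$
(a_0,\,b_0,\,d_0)=\frac{e^2}{Q^2}\big(4Mk_BG_E,\ 2E_BQG_M,\ -Q^2G_M\big).\tag{6}
$$

Unitarity gives the absorptive part

$$
\mathrm{Abs}\,T_{2\gamma}=e^4\!\int\!\frac{d^3K}{(2\pi)^3\,2K^0}\,\frac{\mathcal N}{Q_1^2Q_2^2},\qquad
\mathcal N=\bar u(k_2)\gamma^\alpha\!\not\!K\gamma^\beta u(k_1)\,W_{\alpha\beta},\tag{7}
$$

where

$$
W_{\alpha\beta}=\sum_X(2\pi)^4\delta^4(p_1+q_1-P)\,\langle p_2|J_\alpha|X\rangle\langle X|J_\beta|p_1\rangle .\tag{8}
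$$

This tensor is Lorentz covariant and obeys $q_2^\alpha W_{\alpha\beta}=W_{\alpha\beta}q_1^\beta=0$. We need one further property.

**Regularity assumption.** At fixed $W$, the tensor is smooth in the physical region. It is holomorphic in the momenta in a complex neighborhood, of $W$-independent size, of the configuration $\theta=0$, $K=\xi k_1$. The bounds on it and on its derivatives are integrable over $W$.

This is the usual analyticity of the Compton tensor. The tensor is a sum of polynomial structures multiplied by amplitudes without kinematic singularities [19], and the pion mass separates the hadronic singularities in $q_i^2$ and $t$ from zero. The assumption holds, for example, for any finite set of resonances with covariant vertices and regular form factors. We do not derive it from QCD.

## V. Small-angle calculation

### A. Angular integration

Let $\epsilon=S/2\sqrt s$ and $\delta=\tan(\theta/4)$. We label the c.m. direction of $K$ by a stereographic coordinate $w$:

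$$
K=\frac{\xi\epsilon\,V(w,\bar w)}{1+w\bar w},\qquad V(w,\bar w)=\big(1+w\bar w,\ w+\bar w,\ -i(w-\bar w),\ 1-w\bar w\big).\tag{9}
$$

The external electrons lie at $w_1=-\delta$ and $w_2=\delta$. With right-handed spinors proportional to $(1,w)^T$,

$$
\mathcal N=\frac{4\xi\epsilon^2\,V^\alpha(w,\delta)\,V^\beta(-\delta,\bar w)\,W_{\alpha\beta}}{(1+\delta^2)(1+w\bar w)},\qquad
Q_i^2=\frac{4\xi\epsilon^2|w-w_i|^2}{(1+\delta^2)(1+|w|^2)} .\tag{10}
$$

Using $d\Omega=4\,d^2w/(1+|w|^2)^2$ and $Q=4\epsilon\delta/(1+\delta^2)$, Eq. (7) becomes

$$
\mathrm{Abs}\,T_{2\gamma}=\frac{4\alpha^2\delta^2}{\pi Q^2}\int\frac{d\xi}{\xi}\int\frac{d^2w\ \mathcal N(w,\bar w)}{(w^2-\delta^2)(\bar w^2-\delta^2)} .\tag{11}
$$

The ratio $\mathcal N/\xi$ is regular at $\xi=0$. Near the origin, $\mathcal N$ is holomorphic in $w$, $\bar w$ and $\delta$ taken as independent variables. We write $\mathcal N_{ij}$ for its value at $(w,\bar w)=(w_i,w_j)$.

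The diagonal values are simple. At $K=\xi k_1$ the lepton tensor is proportional to $k_1^\beta$.

- For an inelastic state, $k_1\propto q_1$, so current conservation gives $\mathcal N_{11}=0$. Likewise $\mathcal N_{22}=0$.
- For the elastic state, $\mathcal N_{11}=\mathcal N_{22}=4\pi ZS\,\delta(W^2-M^2)\,Q^2T_{1\gamma}/e^2$.

The integration over $w$, carried out in Appendix A, then gives

$$
\mathrm{Abs}\,T_{2\gamma}=\rho\,T_{1\gamma}+\frac{\alpha^2}{Q^2}\ln\frac1v\int\frac{d\xi}{\xi}\big(\mathcal N_{11}+\mathcal N_{22}-\mathcal N_{12}-\mathcal N_{21}\big)+R .\tag{12}
$$

The real number $\rho$ contains the infrared divergence and vanishes for the neutron. Both $R$ and the coefficient of the logarithm are smooth at $\delta=0$.

A rotation by $\pi$ about $z$ sends $\delta\to-\delta$ and $\hat\sigma_y\to-\hat\sigma_y$. In both smooth functions, therefore, the unit-matrix part is even in $\delta$ and the $\hat\sigma_y$ part is odd. Apart from the Coulomb phase, $a_1=O(\ln v)$ and $b_1=O(Q\ln v)$, and corrections to these leading terms are of relative order $Q^2$.

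At the two off-diagonal points both photons are on shell, and $K$ takes the complex values $K_\pm=\xi j_\pm/2c$. From Eq. (10),

$$
\mathcal N_{12}=\frac{4c}{\xi}K_+^\alpha K_+^\beta W_{\alpha\beta},\qquad
\mathcal N_{21}=\frac{4\xi}{c}\,k_2^\alpha k_1^\beta W_{\alpha\beta}=\frac{4\xi}{c}K_-^\alpha K_-^\beta W_{\alpha\beta}.\tag{13}
$$

The last step uses current conservation.

Reflection in the scattering plane exchanges $K_+$ and $K_-$ and conjugates spin matrices by $\hat\sigma_y$. The two contractions in Eq. (13) thus have the same $1$ and $\hat\sigma_y$ components. Keeping only these components, and dropping multiples of $T_{1\gamma}$, we find the logarithmic part

$$
(a_1-ib_1\hat\sigma_y)_{\log}=-\frac{2\alpha^2}{Q^2}\ln\frac1v\int\frac{d\xi}{\xi}\Big(\frac c\xi+\frac\xi c\Big)K_+^\alpha K_+^\beta W_{\alpha\beta}.\tag{14}
$$

### B. Elastic contribution

For the nucleon intermediate state, $W_{\alpha\beta}=2\pi\delta(W^2-M^2)\,\bar U(p_2)\Gamma_\alpha(\not\!P+M)\Gamma_\beta U(p_1)$.

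At $K=K_+$ we have $K^2=K\cdot k_i=0$. The two contracted vertices reduce to $(Z-\kappa\!\not\!k_2/2M)\!\not\!K$ and $\not\!K(Z-\kappa\!\not\!k_1/2M)$. We use the identities

$$
\not\!K(\not\!P+M)\!\not\!K=S\!\not\!K,\qquad \not\!k_2\!\not\!j_+\!\not\!k_1=-\tfrac12Q^2\!\not\!j_+(1+\gamma_5),
$$

the second of which follows from writing $\not\!j_+$ as a product of Weyl spinors. They give $\int d\xi\,K_+^\alpha K_+^\beta W_{\alpha\beta}=\pi \mathcal X/c$, where

$$
\mathcal X=\bar U(p_2)\Big[Z\!\not\!j_+\Big(Z-\frac{\kappa(\not\!k_1-\not\!k_2)}{2M}\Big)-\frac{\tau\kappa^2}{2}\!\not\!j_+(1+\gamma_5)\Big]U(p_1).\tag{15}
$$

The first term is $Z$ times the Born numerator with $F_1$ and $F_2$ frozen at $Q^2=0$. In the second, $\bar U\!\not\!j_+\gamma_5U=-2E_p(iQ\hat\sigma_y+2E_B\hat\sigma_z)$. The components of $\mathcal X$, defined as in Eq. (3), are therefore

$$
\begin{aligned}
a_{\mathcal X}&=4Mk_B\big[Z(Z-\tau\kappa)-\tfrac12\tau\kappa^2\big],\\
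b_{\mathcal X}&=2E_BQ\big[Z\mu-\tfrac12\tau\kappa^2(1+E_p/E_B)\big].
\end{aligned}\tag{16}
$$

Equation (14) becomes

$$
(a_1,b_1)^{\rm el}_{\log}=-\frac\alpha2\Big(1+\frac1{c^2}\Big)\frac{e^2}{Q^2}\,(a_{\mathcal X},b_{\mathcal X})\ln\frac1v .\tag{17}
$$

### C. Inelastic contribution

At $K=K_+$ the photon momenta in the Breit frame are $q_{1,2}=(\nu_B,\ \mp\tfrac12Q\,\hat x+q_B\,\vec m)$, with

$$
\begin{gathered}
\nu_B=\frac{2M\nu-Q^2/2}{2E_p},\qquad q_B^2=\nu_B^2-\frac{Q^2}4,\\
\vec m=(0,-i\sinh\psi,\cosh\psi),\qquad \sinh\psi=\frac{\xi Q}{2c\,q_B}.
\end{gathered}\tag{18}
$$

Let $\vec n=\vec m\times\hat x$. The triad $(\hat x,\vec n,\vec m)$ follows from the coordinate axes by a small imaginary rotation about $x$, which leaves $p_1$ and $p_2$ fixed. In this triad the momenta describe physical real Compton scattering at invariant mass $W$ and $t=-Q^2$.

The vector $K_+$ is null and orthogonal to both $q_i$. Its components in the triad are $\lambda(2q_B,0,iQ,2\nu_B)$, with $\lambda=\xi S/(4E_pq_B)$. The sign of $iQ$ is fixed by the limit of small $Q$.

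Up to multiples of $q_1$ and $q_2$, respectively, $K_+$ equals $\sqrt2\lambda Q\,\varepsilon_1$ and $-\sqrt2\lambda Q\,\varepsilon_2^*$. Here

$$
\varepsilon_{1,2}=\tfrac1{\sqrt2}\big(0,\ q_B/\nu_B,\ i,\ \pm Q/2\nu_B\big)
$$

are the positive-helicity polarization vectors in the triad. It follows that

$$
e^2K_+^\alpha K_+^\beta W_{\alpha\beta}=-4\lambda^2Q^2\big(a_\gamma-ib_\gamma\,\hat{\vec\sigma}\cdot\vec n+d_\gamma\,\hat{\vec\sigma}\cdot\vec m\big).
$$

The bracket is half the absorptive part of the real Compton amplitude that conserves photon helicity. Taking its $1$ and $\hat\sigma_y$ components in Eq. (14), we obtain

$$
(a_1,b_1)^{\rm in}_{\log}=\frac{\alpha}{2\pi}\ln\frac1v\int\frac{d\nu}{E}\Big(c+\frac{\xi^2}{c}\Big)\frac{S^2}{4E_p^2q_B^2}\,\big(a_\gamma,\ b_\gamma\cosh\psi+d_\gamma\sinh\psi\big).\tag{19}
$$

No expansion in $Q$ has been made in the coefficients of Eqs. (17) and (19).

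To take the forward limit, let $A^r_{1/2}$ and $A^r_{3/2}$ be the amplitudes for absorbing a positive-helicity real photon into a state $r$ of spin $J_r$. The subscript is the total spin projection on the photon direction, and standard angular momentum phases are used. We normalize the amplitudes by $\sigma_{1/2,\,3/2}=\sum_r|A^r_{1/2,\,3/2}|^2$ and define

$$
\begin{gathered}
\sigma_T=\tfrac12(\sigma_{3/2}+\sigma_{1/2}),\qquad \sigma_\Delta=\tfrac12(\sigma_{3/2}-\sigma_{1/2}),\\
\sigma_5=\tfrac12\sum_r\sqrt{(J_r-\tfrac12)(J_r+\tfrac32)}\ \mathrm{Re}\big(A^{r*}_{3/2}A^r_{1/2}\big).
\end{gathered}\tag{20}
$$

Inserting the forward Compton amplitudes of Appendix B into Eq. (19) gives, up to relative order $Q^2$,

$$
\begin{aligned}
a^{\rm in}_{1,\log}&=\frac{\alpha S}{2\pi}\ln\frac1v\int\frac{d\nu}{\nu}(1+\xi^2)\,\sigma_T,\\
b^{\rm in}_{1,\log}&=\frac{\alpha SQ}{2\pi}\ln\frac1v\int\frac{d\nu}{\nu}(1+\xi^2)\Big[\frac{\sigma_T}{2M}+\frac{\sigma_T+\xi\sigma_\Delta}{2\nu}-\frac{W\sigma_5}{M\nu}\Big].
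\end{aligned}\tag{21}
$$

The spin dependence can be checked independently. A spin-1/2 state has $\sigma_5=0$ and $\sigma_\Delta=-\sigma_T$, so Eq. (21) gives $b_1/a_1=Q(1/2M+1/2E)$. The Dirac algebra of Sec. V B, with $Z=0$, applies to a spin-1/2 state of any mass. Equation (16) gives the same ratio.

### D. Constant term for the neutron

For the neutron, $\mathcal N_{11}=\mathcal N_{22}=0$ at every $W$. Let $f=\frac12\mathrm{Tr}\,\mathcal N$ at $\delta=0$. Invariance under rotations about $z$ makes $f$ a function of $|w|^2$, so $f=f_1|w|^2+O(|w|^4)$.

In the notation of Appendix A, the spin average of $\mathcal P$ at $\delta=0$ is then $f_1|w|^2$. The spin averages of $U_1$ and $U_2$ vanish at the origin, so Eq. (A4) has no contact term. The spin-averaged integral over a disc $|w|<r_0$ becomes

$$
\pi f_1\ln\frac{r_0^2}{4\delta^2}+\int_{|w|<r_0}\!\!d^2w\,\frac{f-f_1|w|^2}{|w|^4}=\int_{2\delta<|w|<r_0}\!\!d^2w\,\frac{f}{|w|^4},
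$$

up to $O(\delta^2\ln\delta)$. Outside the disc we may set $\delta=0$ with an error $O(\delta^2)$.

At $\delta=0$, the spin-averaged integrand of Eq. (7) is $2S$ times the inclusive one-photon cross section. Moreover $|w|=\tan(\theta'/2)$, where $\theta'$ is the deflection of the intermediate electron. The cut $|w|>2\delta$ therefore means $\theta'>\theta$, up to relative order $\theta^2$. We conclude that

$$
a_1=S\,\sigma(\theta)+O(Q^2\ln v).\tag{22}
$$

Here $\sigma(\theta)$ is the unpolarized elastic plus inelastic cross section for c.m. deflections larger than $\theta$. The total cross section diverges, so the ordinary optical theorem does not apply. Equation (22) replaces it and specifies the cutoff.

## VI. Results and discussion

### A. Neutron

For the neutron, $a_0$ and $d_0$ are $O(1)$, while $b_0=4\pi\alpha S\mu_n/(MQ)+O(Q)$. Equation (4) reduces to $-2a_1/b_0+O(Q^3\ln v)$. Since $\mu_n<0$, Eq. (22) gives

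$$
\boxed{A_y^n=\frac{MQ}{2\pi\alpha|\mu_n|}\,\sigma(\theta)+O(Q^3\ln v).}\tag{23}
$$

To display the logarithm and the constant separately, write $\sigma(\theta)=\int_v^1dv'\,\Phi(v')/v'$, with $v'=\sin^2(\theta'/2)$. Then

$$
A_y^n=\frac{MQ}{2\pi\alpha|\mu_n|}\Big[\Phi(0)\ln\frac1v+\int_0^1\!dv'\,\frac{\Phi(v')-\Phi(0)}{v'}\Big]+O(Q^3\ln v).\tag{24}
$$

The standard one-photon cross sections give $\Phi=\Phi_{\rm el}+\Phi_{\rm in}$, where

$$
\begin{aligned}
\Phi_{\rm el}&=\frac{4\pi\alpha^2}{Q'^2}\Big[(1-v')\Big(F_1^2+\frac{Q'^2}{4M^2}F_2^2\Big)+\frac{Q'^4G_M^2}{2S^2}\Big],\\
\Phi_{\rm in}&=4\pi\alpha^2\!\int\frac{d\nu}{E}\Big[\frac{\xi(1-v')\,S\,F_2^{\rm DIS}}{Q'^2(2M\nu+Q'^2)}+\frac{F_1^{\rm DIS}}{S}\Big].
\end{aligned}\tag{25}
$$

All functions are evaluated at $Q'^2=\xi v'S^2/s$, with $\xi=1$ in $\Phi_{\rm el}$. The coefficient of $Q\ln(1/v)$ in Eq. (24) is

$$
\frac{\alpha|\mu_n|}{2M}+\frac{M}{4\pi^2|\mu_n|}\int\frac{d\nu}{\nu}(1+\xi^2)\,\sigma_T .\tag{26}
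$$

Both terms are positive, and the first alone is $0.74\%$ per GeV. The asymmetry is thus positive at sufficiently small angles for every beam energy, whatever the hadronic spectrum.

The values of Ref. [8] use the same normal vector and are negative. If they represent the free neutron, continuity forces a zero at smaller $Q^2$ at each of the three beam energies. This removes the model dependence from the inference made in Ref. [10].

We next compare with the model itself, taking its parametrization II. After contraction with the lepton currents, that tensor is proportional to

$$
\bar U(p_2)U(p_1)\big(-g_{\alpha\beta}W_1+\bar p_\alpha\bar p_\beta W_2/M^2\big),\qquad \bar p=\tfrac12(p_1+p_2).
$$

Each $W_i$ is a geometric mean of forward structure functions at $Q_1^2$ and $Q_2^2$, multiplied by $e^{-BQ^2/2}$.

The $W_1$ term is regular and obeys Eq. (22). The $W_2$ term contains the nonanalytic factor $\sqrt{Q_1^2Q_2^2}$. It leads to the integral

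$$
\int_{|w|<r_0}\frac{d^2w}{|w+\delta|\,|w-\delta|}=\pi\ln\frac{4r_0^2}{\delta^2}+O(\delta^2),
$$

which is elementary in elliptic coordinates. This exceeds the correct value $\pi\ln(r_0^2/4\delta^2)$ by $\pi\ln16$. Physically, the geometric mean treats the linear polarizations of the two quasireal photons as parallel, although they point along different transverse momenta.

The $W_2$ term supplies the part $2\xi$ of the factor $1+\xi^2$ in Eq. (26). Inserting the model tensor into Eq. (4) therefore gives

$$
A_y^{n}\big|_{\rm model}-A_y^n=\frac{MQ\ln16}{2\pi^2|\mu_n|}\int\frac{d\nu}{\nu}\,\xi\,\sigma_T+o(Q).\tag{27}
$$

For the $\Delta(1232)$ at $E=1.245$ GeV, this amounts to adding $2.6$ to the logarithm. The same $W_2$ term appears in all three parametrizations of Ref. [10], so their spread $\eta$ does not measure this error.

### B. Proton

For the proton, $a_0=8\pi\alpha S/Q^2$ and $b_0/a_0=\mu Q/2M$ at leading order. The nonflip amplitude $a_1$ and the flip amplitude $b_1$ now enter Eq. (4) at the same order.

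Write $F_1=1-r_1^2Q^2/6+\dots$ and $F_2=\kappa(1-r_2^2Q^2/6+\dots)$. The elastic contribution involves the combination

$$
\frac{G_E\,b_{\mathcal X}}{2E_BQ}-\frac{G_M\,a_{\mathcal X}}{4Mk_B}=\kappa Q^2\Big[\frac{r_2^2-r_1^2}{6}+\frac{\kappa(\kappa-M/E)}{8M^2}\Big]+O(Q^4).
$$

Combining Eqs. (4), (17) and (21), we find

$$
\boxed{A_y^p=-\frac{Q^3}{M}\,\big(C_{\rm el}+C_{\rm in}\big)\ln\frac1v+O(Q^3),}\tag{28}
$$

where

$$
C_{\rm el}=\alpha\kappa\Big[\frac{r_2^2-r_1^2}{6}+\frac{\kappa(\kappa-M/E)}{8M^2}\Big],\qquad
C_{\rm in}=\frac1{16\pi^2}\int\frac{d\nu}{\nu}(1+\xi^2)\,\Sigma ,\tag{29}
$$

and

$$
\Sigma=\kappa\,\sigma_T+\frac{2W\sigma_5-M(\sigma_T+\xi\sigma_\Delta)}{\nu}.\tag{30}
$$

The tensors of Ref. [10] are proportional to the unit matrix in the Breit frame. Their inelastic contribution has $b_1=0$, which amounts to replacing $\Sigma$ by $\mu\sigma_T$. The structures omitted there are subleading in the Compton tensor, but they contribute to the leading term of the proton asymmetry. Table I shows the size of the difference.

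**Table I.** The ratio $\Sigma/\sigma_T$ from Eq. (30) for single intermediate states. The numbers are for $E=1.245$ GeV.

| Intermediate state | $\Sigma/\sigma_T$ | Value |
|---|---|---|
| Any state, model of Ref. [10] | $1+\kappa$ | $2.8$ |
| $J=1/2$ | $\kappa-M/E$ | $1.0$ |
| $J=3/2$, $A_{3/2}=\sqrt3A_{1/2}$, $W=1.232$ GeV | $\kappa+\frac{M}{2E}+\frac{3M}{W+M}$ | $3.5$ |
| The same with $A_{3/2}=-\sqrt3A_{1/2}$ | previous entry minus $3W/\nu$ | $-7.4$ |
| Helicity 3/2 only, $W=1.52$ GeV | $\kappa-(1+\xi)M/\nu$ | $0.1$ |

No better choice of tensor built from inclusive data can remove this difficulty. To see why, start from any admissible tensor and reverse the sign of all inelastic helicity-3/2 absorption amplitudes, at all $W$ and all virtualities.

This operation preserves covariance, current conservation, parity, time reversal and positivity. It also preserves the regularity assumption, because the helicity projector is analytic wherever the photon's three-momentum in the $\gamma^*N$ frame is nonzero. The forward tensor commutes with that projector, so $F_1^{\rm DIS}$, $F_2^{\rm DIS}$, $g_1$ and $g_2$ are all unchanged. The diffraction slopes of the nonflip Compton amplitudes are unchanged as well. However, $\sigma_5$ changes sign.

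These data and principles therefore do not determine $C_{\rm in}$. The third and fourth rows of Table I show that they do not in general determine even its sign. The missing input is available from exclusive photoproduction through Eq. (20).

A diffraction slope does bound $\sigma_5$. Suppose the absorptive helicity-1/2 nonflip c.m. amplitude falls as $1-B_{1/2}Q^2/2$, and let $\omega=M\nu/W$. Expanding $d^J_{1/2,1/2}$ gives

$$
\sum_r\big[J_r(J_r+1)-\tfrac14\big]|A^r_{1/2}|^2=2\omega^2B_{1/2}\,\sigma_{1/2}.
$$

The Cauchy-Schwarz inequality applied to Eq. (20) then yields

$$
4\sigma_5^2\le\sigma_{1/2}\,\sigma_{3/2}\big(2\omega^2B_{1/2}-\tfrac12\big).\tag{31}
$$

A single resonance saturates this bound. At large $W$, with the slope $8$ GeV$^{-2}$ used in Ref. [10], it confines $\Sigma/\sigma_T$ only to the interval $1.8\pm3.8$.

### C. Range of validity

Equations (23) and (28) are asymptotic statements at fixed beam energy, at leading order in $\alpha$, and for $Q$ well above the electron mass. Using the unexpanded coefficients (17) and (19) in Eq. (4) supplies every higher logarithmic term. The remaining error is then $O(Q^3)$ for both nucleons.

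We have not determined this nonlogarithmic $Q^3$ term or bounded it numerically. For the proton it is suppressed only by the logarithm. We expect the expansion to require $v\ll1$ and $Q^2$ below the hadronic scale $4m_\pi^2$. The points of Ref. [8] lie outside this range, so we make no prediction for them or for the position of the zero.

## VII. Conclusions

We have obtained the forward behavior of the target-normal SSA from unitarity, symmetry and the regularity of the Compton tensor. For the neutron, the full leading power of $Q$ is proportional to an inclusive cross section cut at the scattering angle itself. It can be computed from elastic form factors and unpolarized structure functions, and its sign is fixed. A small-angle measurement would test Eq. (23) with no adjustable parameters.

For the proton, the leading term depends on the anomalous magnetic moment, two radii, the polarized photoabsorption cross sections and the interference $\sigma_5$. The last quantity lies beyond inclusive measurements. Equations (24) and (28) also provide limits against which calculations with explicit intermediate states can be checked.

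## Appendix A: Integration over the intermediate direction

Choose $r_0$ so that the disc $|w|\le r_0$ lies within the domain of holomorphy. Outside the disc, the integral in Eq. (11) is smooth in $\delta$ near zero. Inside, two successive Weierstrass divisions give

$$
\mathcal N=\mathcal P+(w^2-\delta^2)U_1+(\bar w^2-\delta^2)U_2 .\tag{A1}
$$

All three functions are holomorphic, and $\mathcal P$ is of first degree in each of $w$ and $\bar w$. It takes the values $\mathcal N_{ij}$ at the four points $(w_i,w_j)$, so

$$
\frac{\mathcal P}{(w^2-\delta^2)(\bar w^2-\delta^2)}=\frac1{4\delta^2}\sum_{i,j}\frac{(-1)^{i+j}\mathcal N_{ij}}{(w-w_i)(\bar w-w_j)} .\tag{A2}
$$

For $i\ne j$, Green's theorem applied to $\ln|w-w_j|^2/(w-w_i)$ gives

$$
\int_{|w|<r_0}\frac{d^2w}{(w-w_i)(\bar w-w_j)}=\pi\ln\frac{r_0^2+\delta^2}{4\delta^2}.\tag{A3}
$$

The terms with $i=j$ occur only for the elastic state of the proton. With an infrared regulator they give a real multiple of $\mathcal N_{11}+\mathcal N_{22}$, and hence of $T_{1\gamma}$.

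We add and subtract a further such multiple, so that the logarithm (A3) multiplies $(\mathcal N_{11}+\mathcal N_{22}-\mathcal N_{12}-\mathcal N_{21})/4\delta^2$. This ratio is the coefficient of $w\bar w$ in $\mathcal P$, so it is analytic in $\delta$. The logarithm (A3) differs from $\ln(1/v)$ by a smooth function.

The $U_2$ term contributes $[G(\delta)-G(-\delta)]/2\delta$, where $G(w')=\int d^2w\,U_2/(w-w')$. The Cauchy transform of a smooth function is smooth inside the disc, so this contribution is smooth in $\delta$. Its value at $\delta=0$ is

$$
\mathrm{PV}\!\int_{|w|<r_0}d^2w\,\frac{U_2}{w^2}-\pi U_2(0).\tag{A4}
$$

The $U_1$ term is the same with $w$ and $\bar w$ interchanged. The regularity assumption allows these results to be integrated over $\xi$, which proves Eq. (12).

## Appendix B: Near-forward real Compton amplitudes

In the $\gamma N$ c.m. frame, the photon energy is $\omega=M\nu/W$ and the nucleon energy is $E_N=(W^2+M^2)/2W$. The scattering angle is $\vartheta=Q/\omega+O(Q^3)$.

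The initial and final helicity states follow from states along $z$ by rotations about $y$ through $-\vartheta/2$ and $+\vartheta/2$. Half the absorptive amplitude, between total helicities $\Lambda,\Lambda'\in\{\frac32,\frac12\}$, is therefore

$$
2M\nu\sum_rA^{r*}_{\Lambda'}\langle J_r\Lambda'|e^{i\vartheta J_y}|J_r\Lambda\rangle A^r_\Lambda
=2M\nu\Big[\sigma_T+\sigma_\Delta\hat\sigma_z+i\frac Q\omega\sigma_5\hat\sigma_y\Big]_{\Lambda'\Lambda}+O(Q^2).\tag{B1}
$$

We used $\langle J\frac32|J_y|J\frac12\rangle=-\frac i2\sqrt{(J-\frac12)(J+\frac32)}$. Time reversal makes the sum of interference terms real.

It remains to change to the Breit spin basis. The initial Breit state, seen in the c.m. frame, is produced by a boost to momentum $Q/2$ along $x$, followed by a boost along $-z$. Their product is a pure boost preceded by a rotation about $y$ through

$$
\varphi=\frac{Q}{2M}\,\frac{\omega}{E_N+M}+O(Q^3).
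$$

The helicity state is the same pure boost preceded by a rotation through $-\vartheta/2$. The relative angle is

$$
\beta=\varphi+\frac\vartheta2=\frac{QE_N}{2M\omega}+O(Q^3)=Q\Big(\frac1{2M}+\frac1{2\nu}\Big)+O(Q^3).\tag{B2}
$$

For the final nucleon it has the opposite sign. The matrix (B1) is thus multiplied on both sides by $e^{-i\beta\hat\sigma_y/2}$. Up to relative order $Q^2$, this gives

$$
a_\gamma=2M\nu\,\sigma_T,\qquad d_\gamma=2M\nu\,\sigma_\Delta,\qquad
b_\gamma=2M\nu\,Q\Big[\frac{\sigma_T}{2M}+\frac{\sigma_T}{2\nu}-\frac{W\sigma_5}{M\nu}\Big].\tag{B3}
$$

Together with $\sinh\psi=\xi Q/2\nu+O(Q^3)$, these relations turn Eq. (19) into Eq. (21).

## References

[1] A. De Rújula, J. M. Kaplan and E. de Rafael, Nucl. Phys. B **35**, 365 (1971).

[2] A. Afanasev, I. Akushevich and N. P. Merenkov, arXiv:hep-ph/0208260.

[3] B. Pasquini and M. Vanderhaeghen, Phys. Rev. C **70**, 045206 (2004).

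[4] D. Borisyuk and A. Kobushkin, arXiv:nucl-th/0505079.

[5] J. Ahmed, P. G. Blunden and W. Melnitchouk, arXiv:2306.02540.

[6] J. L. Goity, C. Weiss and C. Willemyns, arXiv:2207.07588 and arXiv:2303.12681; C. Weiss, arXiv:2608.20146.

[7] Y.-C. Chen, A. Afanasev, S. J. Brodsky, C. E. Carlson and M. Vanderhaeghen, Phys. Rev. Lett. **93**, 122301 (2004).

[8] Y.-W. Zhang *et al.*, Phys. Rev. Lett. **115**, 172502 (2015), arXiv:1502.02636.

[9] A. De Rújula, J. M. Kaplan and E. de Rafael, Nucl. Phys. B **53**, 545 (1973).

[10] O. Koshchii and A. Afanasev, Phys. Rev. D **98**, 056007 (2018), arXiv:1803.04004.

[11] R. W. Brown, Phys. Rev. D **1**, 1432 (1970).

[12] A. V. Afanasev and N. P. Merenkov, Phys. Lett. B **599**, 48 (2004); M. Gorchtein, Phys. Rev. C **73**, 035213 (2006); D. Borisyuk and A. Kobushkin, Phys. Rev. C **73**, 045210 (2006).

[13] O. Tomalak and M. Vanderhaeghen, Phys. Rev. D **93**, 013023 (2016), arXiv:1508.03759.

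[14] J. Schwinger, Phys. Rev. **73**, 407 (1948).

[15] B. Z. Kopeliovich and L. I. Lapidus, Sov. J. Nucl. Phys. **19**, 114 (1974); N. H. Buttimore, B. Z. Kopeliovich, E. Leader, J. Soffer and T. L. Trueman, Phys. Rev. D **59**, 114010 (1999).

[16] R. Britto, F. Cachazo and B. Feng, Nucl. Phys. B **725**, 275 (2005).

[17] P. Mastrolia, Phys. Lett. B **678**, 246 (2009).

[18] P. A. M. Guichon and M. Vanderhaeghen, Phys. Rev. Lett. **91**, 142303 (2003).

[19] R. Tarrach, Nuovo Cimento A **28**, 409 (1975); D. Drechsel, G. Knöchlein, A. Yu. Korchin, A. Metz and S. Scherer, Phys. Rev. C **57**, 941 (1998).
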